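\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}^{n+1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gt}{\tilde{g}}

\begin{document}

\title[Rotationally invariant shrinking solitons]
{A short proof of the classification of rotationally invariant
shrinking gradient Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Kotschwar's theorem that a complete,
rotationally invariant shrinking gradient Ricci soliton on $S^{n+1}$,
$\R^{n+1}$ or $\R\times S^n$, $n\geq 2$, is round, flat or cylindrical.
One monotone function of the radial variable settles all three cases.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{shrinking gradient soliton structure} on a manifold $\M$ consists of a
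Riemannian metric $g$, a smooth function $f$ and a constant $\lambda>0$ with
\begin{equation}\label{eq:sol}
  Rc(g)+\nabla\nabla f=\lambda g .
\end{equation}
If $\lambda$ is instead zero or negative, this equation has complete
rotationally invariant solutions of nonconstant scalar curvature, such as the
Bryant soliton. Kotschwar \cite{K} showed that for $\lambda>0$ only the
standard examples occur. The aim of this note is to give a short proof of his
result.

\begin{theorem}[Kotschwar]\label{thm:main}
Let $n\geq 2$ and let $\M$ be diffeomorphic to $S^{n+1}$, $\R^{n+1}$ or
$\R\times S^n$. Let $(g,f,\lambda)$ be a shrinking gradient soliton structure
on $\M$ whose metric is complete and rotationally invariant.
\begin{enumerate}
\item On $S^{n+1}$, the metric is round and $f$ is constant.
\item On $\R^{n+1}$, the metric is flat.
\item On $\R\times S^n$, the metric is the cylinder $dr^2+\omega_0^2g_{S^n}$
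with $\omega_0=\sqrt{(n-1)/\lambda}$, and
$f=(n-1)r^2/(2\omega_0^2)+ar+b$ for some constants $a$, $b$.
\end{enumerate}
\end{theorem}

No curvature bound is assumed, and $f$ is not assumed to be symmetric.

The proof in \cite{K} follows the trajectories of a three-dimensional dynamical
system, with a separate argument for each of the three manifolds. On the sphere
it also uses Hamilton's strong maximum principle and the convergence theorem of
B\"ohm and Wilking \cite{BW}.

Theorem \ref{thm:main} is also a consequence of the later and more general
classification of locally conformally flat shrinking solitons. That
classification was obtained under compactness or curvature hypotheses in
\cite{ELM}, \cite{NW}, \cite{PW} and \cite{CWZ}. The hypotheses were removed by
Z.-H.~Zhang \cite{Z}, using a local pinching estimate of Hamilton--Ivey type,
and by Munteanu and Sesum \cite{MS}, using integral estimates. In dimension
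four, Deng and Wang \cite{DW1}, \cite{DW2} have recently classified all
shrinking solitons of cohomogeneity one.

The shortest earlier route that we know, and the one closest to ours, goes
through X.~Cao's identity \cite{C}
\begin{equation}\label{eq:cao}
  \int |\nabla Rc|^2e^{-f}=\int|\operatorname{div}Rm|^2e^{-f}.
\end{equation}
Cao, Wang and Zhang \cite{CWZ} observed that \eqref{eq:cao} forces a locally
conformally flat soliton to have parallel Ricci tensor. To use it on a
noncompact manifold one has to justify several integrations by parts. This is
done in \cite{MS} by weighted $L^2$ estimates for $Rc$ and $\nabla Rc$. These
rest in turn on B.-L.~Chen's theorem that the scalar curvature is nonnegative
\cite{Ch} and on the estimates of H.-D.~Cao and Zhou for the potential and the
volume growth \cite{CZ}.

Our proof has two steps and uses none of these results. First, by
differentiating the soliton equation twice, we find a function $V$ of the
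radial variable whose derivative is a positive combination of the squared
derivatives of the two sectional curvatures. This is a pointwise form of
\eqref{eq:cao}; see Remark \ref{rem:credit}. Second, we show that
$\liminf|V|=0$ at both ends of the radial interval. At an infinite end, one
first-order differential inequality replaces all the estimates just listed. It
follows that $V\equiv0$, so both sectional curvatures are constant. What we
contribute is the explicit function $V$ and the estimate at infinity.

\section{The soliton equation under rotational symmetry}

\subsection{The warped-product equations}

Let $\gt=g_{S^n}$ be the unit round metric. As in \cite{K}, rotational
invariance means that, after the removal of at most two points (the
\emph{poles}), $\M$ is $(A,\Omega)\times S^n$ with
\[
  g=dr^2+\omega(r)^2\gt,\qquad \omega>0,\qquad
  -\infty\leq A<\Omega\leq\infty,
\]
and that the rotations of $S^n$ act on $\M$ by isometries. Since $g$ is
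complete, every finite endpoint of $(A,\Omega)$ corresponds to a pole, and
$\omega\to0$ there.

For each rotation $\sigma$, the function $f\circ\sigma$ satisfies
\eqref{eq:sol}. Hence so does the average
\[
  u=\int_{SO(n+1)}f\circ\sigma\,d\sigma
\]
with respect to the Haar probability measure. (This device is standard; see,
e.g., \cite[Lemma 2.1]{DW1}.) The function $u$ is smooth on $\M$ and depends
only on $r$. We use $u$ to determine $g$, and return to $f$ afterwards.

With a prime denoting $d/dr$, put
\[
  h=\frac{\omega'}{\omega},\qquad K=-\frac{\omega''}{\omega},\qquad
  L=\frac{1}{\omega^2}-h^2,\qquad D=K-L .
\]
The eigenvalues of the curvature operator are $K$, on planes containing
$\partial_r$, and $L$, on planes tangent to $S^n$. The definitions give
\begin{equation}\label{eq:geom}
  h'=-K-h^2,\qquad L'=2hD .
\end{equation}
The radial and orbital eigenvalues of $Rc$ are $nK$ and $K+(n-1)L$, and those
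of $\nabla\nabla u$ are $u''$ and $hu'$. So the soliton equation reads
\begin{equation}\label{eq:ode}
  u''=\lambda-nK,\qquad hu'=\lambda-K-(n-1)L .
\end{equation}
In particular,
\begin{equation}\label{eq:diff}
  u''+(n-1)D=hu' .
\end{equation}

\subsection{A monotone quantity}

Set
\[
  \rho=\omega^ne^{-u},\qquad p=u'-nh,\qquad\text{so that}\qquad \rho'=-p\rho .
\]

\begin{proposition}\label{prop:mono}
The function $V=\rho DK'$ satisfies
\[
  V'=\rho\left[(K')^2+(n-1)(L')^2\right].
\]
\end{proposition}

\begin{proof}
Differentiating the second equation of \eqref{eq:ode} and using
\eqref{eq:geom}, we get $K'=(K+h^2)u'-hu''-2(n-1)hD$. By \eqref{eq:diff}, this
is
\begin{equation}\label{eq:K1}
  K'=Ku'-(n-1)hD .
\end{equation}
Differentiate again and apply \eqref{eq:geom}, \eqref{eq:diff} and
\eqref{eq:K1}, one in each line:
\begin{equation}\label{eq:K2}
\begin{split}
  K''&=u'K'+Ku''+(n-1)(K+h^2)D-(n-1)h(K'-2hD)\\
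     &=(p+h)K'+hKu'+3(n-1)h^2D\\
     &=(p+2h)K'+4(n-1)h^2D .
\end{split}
\end{equation}
Since $D'=K'-2hD$, it follows that
\[
  V'/\rho=(K'-2hD)K'+D(K''-pK')=(K')^2+(n-1)(2hD)^2,
\]
and $2hD=L'$.
\end{proof}

\begin{remark}\label{rem:credit}
Two connections with earlier work deserve mention, though neither is used
below. The bracket in Proposition \ref{prop:mono} equals
$\bigl(|\nabla Rc|^2-|\operatorname{div}Rm|^2\bigr)/(n(n-1))$, so $V$ is, up to
a constant factor, the boundary term in \eqref{eq:cao}. Also,
$(\omega^2D)'=\omega^2K'$, and \eqref{eq:K2} is the soliton case of the
equation found by Angenent and Knopf \cite{AK} for the evolution of
$\omega^2D$ under the Ricci flow.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The behavior of $V$ at the ends}

By \eqref{eq:geom} and \eqref{eq:ode},
\begin{equation}\label{eq:p}
  p'=(\lambda-nK)+n(K+h^2)=\lambda+nh^2 .
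\end{equation}
This is the usual Riccati equation for the weighted mean curvature $-p$ of the
orbits, which is the quantity $Q$ of \cite{K}. The idea of the next lemma is
that, on an infinite end, $DK'$ is bounded by a power of $p$, the rate at which
the weight $\rho$ decays.

\begin{lemma}\label{lem:ends}
We have $\liminf|V|=0$ both as $r\to A$ and as $r\to\Omega$.
\end{lemma}

\begin{proof}
Replacing $r$ by $-r$ exchanges the ends and preserves $|V|$, so it is enough
to consider $r\to\Omega$.

If $\Omega<\infty$, this end is a pole. Since $g$ and $u$ are smooth there, the
functions $u$, $D$ and $nK'=(\nabla_{\partial_r}Rc)(\partial_r,\partial_r)$
stay bounded, while $\omega\to0$. Thus $V\to0$.

Suppose $\Omega=\infty$. By \eqref{eq:p}, $p\geq\sqrt\lambda$ on some interval
$[r_0,\infty)$, to which we restrict attention. Let
\[
  E=h^2+\frac{n-1}{\omega^2}=nh^2+(n-1)L .
\]
From \eqref{eq:geom} and \eqref{eq:ode},
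\[
  \tfrac12E'=-h\left(K+(n-1)L+nh^2\right)=ph^2-\lambda h .
\]
Now $\lambda|h|\leq p\sqrt\lambda\,|h|\leq p(\lambda+h^2)$ and $n\geq2$, so
\eqref{eq:p} gives
\[
  \tfrac12E'\leq p(\lambda+2h^2)\leq pp' .
\]
Thus $E-p^2$ is nonincreasing. As $p\geq\sqrt\lambda$, we obtain $E=O(p^2)$,
that is, $h=O(p)$ and $\omega^{-2}=O(p^2)$. Hence $u'=p+nh=O(p)$ and
$L=O(p^2)$. Then $K=O(p^2)$ by the second equation of \eqref{eq:ode}, and
$K'=O(p^3)$ by \eqref{eq:K1}. Therefore $DK'=O(p^5)$, and for some constant
$C$,
\[
  |V|^{1/5}\leq Cp\,\rho^{1/5}=-5C\,(\rho^{1/5})' .
\]
Since $\rho>0$, integration yields
$\int_{r_0}^\infty|V|^{1/5}\,dr\leq5C\rho(r_0)^{1/5}<\infty$, which proves the
claim.
\end{proof}

\subsection{Proof of the three cases}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:mono}, $V$ is nondecreasing, and by Lemma
\ref{lem:ends} its limits at both ends are zero. So $V\equiv0$, and Proposition
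\ref{prop:mono} shows that $K$ and $L$ are constant. Equations \eqref{eq:geom}
and \eqref{eq:K1} now give
\[
  hD\equiv0,\qquad Ku'\equiv0 .
\]

Suppose first that the constant $D$ is zero. Then $(\M,g)$ is complete, simply
connected and of constant curvature $K$. If $K=0$, it is Euclidean space. If
$K\neq0$, then $u'\equiv0$, so $Rc=\lambda g$ and $(\M,g)$ is a round sphere.
In that case \eqref{eq:sol} gives $\nabla\nabla f=0$, and $f$ is constant by
compactness.

Suppose next that $D\neq0$. Then $h\equiv0$, so $\omega$ is a constant
$\omega_0$. There are thus no poles, and $(A,\Omega)=\R$. Since $K=0$ and
$L=\omega_0^{-2}$, equation \eqref{eq:ode} gives $\lambda=(n-1)/\omega_0^2$,
and \eqref{eq:sol} becomes $\nabla\nabla f=\lambda\,dr^2$. So
$f-\lambda r^2/2$ is affine along every geodesic. The great circles of each
sphere $\{r\}\times S^n$ are closed geodesics, so this function is constant on
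each such sphere. It therefore has the form $ar+b$.

Finally, no two of $S^{n+1}$, $\R^{n+1}$ and $\R\times S^n$ are diffeomorphic,
so each carries only the structure listed for it in the theorem.
\end{proof}

\begin{thebibliography}{CWZ}

\bibitem[AK]{AK} S.~Angenent and D.~Knopf,
\emph{An example of neckpinching for Ricci flow on $S^{n+1}$},
Math. Res. Lett. \textbf{11} (2004), 493--518.

\bibitem[BW]{BW} C.~B\"ohm and B.~Wilking,
\emph{Manifolds with positive curvature operators are space forms},
Ann. of Math. (2) \textbf{167} (2008), 1079--1097.

\bibitem[CZ]{CZ} H.-D.~Cao and D.~Zhou,
\emph{On complete gradient shrinking Ricci solitons},
J. Differential Geom. \textbf{85} (2010), 175--185.

\bibitem[C]{C} X.~Cao,
\emph{Compact gradient shrinking Ricci solitons with positive curvature
operator}, J. Geom. Anal. \textbf{17} (2007), 425--433.

\bibitem[CWZ]{CWZ} X.~Cao, B.~Wang and Z.~Zhang,
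\emph{On locally conformally flat gradient shrinking Ricci solitons},
Commun. Contemp. Math. \textbf{13} (2011), 269--282; arXiv:0807.0588.

\bibitem[Ch]{Ch} B.-L.~Chen,
\emph{Strong uniqueness of the Ricci flow},
J. Differential Geom. \textbf{82} (2009), 363--382.

\bibitem[DW1]{DW1} Y.~Deng and G.~Wang,
\emph{Rigidity of cohomogeneity one shrinking gradient Ricci solitons on
$\mathbb{S}^4$ and $\mathbb{S}^2\times\mathbb{S}^2$}, arXiv:2612.16473.

\bibitem[DW2]{DW2} Y.~Deng and G.~Wang,
\emph{Classification of four dimensional cohomogeneity one shrinking gradient
Ricci solitons}, arXiv:2612.32896.

\bibitem[ELM]{ELM} M.~Eminenti, G.~La Nave and C.~Mantegazza,
\emph{Ricci solitons: the equation point of view},
Manuscripta Math. \textbf{127} (2008), 345--367.

\bibitem[K]{K} B.~Kotschwar,
\emph{On rotationally invariant shrinking gradient Ricci solitons},
arXiv:math/0702597; published version in Pacific J. Math. \textbf{236} (2008),
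73--88.

\bibitem[MS]{MS} O.~Munteanu and N.~Sesum,
\emph{On gradient Ricci solitons},
J. Geom. Anal. \textbf{23} (2013), 539--561; arXiv:0910.1105.

\bibitem[NW]{NW} L.~Ni and N.~Wallach,
\emph{On a classification of gradient shrinking solitons},
Math. Res. Lett. \textbf{15} (2008), 941--955.

\bibitem[PW]{PW} P.~Petersen and W.~Wylie,
\emph{On the classification of gradient Ricci solitons},
Geom. Topol. \textbf{14} (2010), 2277--2300; arXiv:0712.1298.

\bibitem[Z]{Z} Z.-H.~Zhang,
\emph{Gradient shrinking solitons with vanishing Weyl tensor},
Pacific J. Math. \textbf{242} (2009), 189--200; arXiv:0807.1582.

\end{thebibliography}

\end{document}
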